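\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\e}{\epsilon}
\newcommand{\eb}{\bar\epsilon}
\newcommand{\E}{{\cal E}}
\newcommand{\w}{{\bf w}}
\newcommand{\Div}{\mathop{\rm div}}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\begin{document}

\title{\bf Long waves and exact helical motions of a relativistic Rankine vortex in a two-constituent superfluid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a rigidly rotating core of normal fluid inside a cold relativistic superfluid, with arbitrary equations of state. The law of its long bending waves is derived from the full linearised equations, with a controlled remainder. For every sound velocity there is exactly one slow wave, and it is stable. We then remove the assumption of a weak deformation. When the straight vortex is subsonic, we prove that there are exact solutions whose thin core is a helix of any prescribed pitch angle, and we compute their velocity beyond logarithmic accuracy. In both results the core enters through a single explicit length.
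\end{abstract}

\section{Introduction}

The straight vortices of a cool relativistic superfluid were found by Carter and Langlois \cite{CL}. Boisseau \cite{B1} built from them a Rankine vortex, with the excitations confined to a rotating core, and proposed an equation for its central line under a weak deformation. That equation is the Nambu-Goto equation in stiff matter. For any other sound velocity it is elliptic or superluminal, a difficulty left open in \cite{B1}.

The purpose of this paper is to obtain the motion of the central line by solving the fluid equations on both sides of the frontier of the core, with no assumption on the form of the deformed flow. We do so for long waves of small amplitude, where the difficulty disappears, and for helices whose radius is comparable to their wavelength.

A relativistic vortex is known to feel a Magnus force \cite{DS} and to carry waves of frequency $k^2\ln k$, like those of Kelvin \cite{K}. Their dispersion relation was computed for a quartic scalar field by Ben-Ya'acov \cite{BY} and, by matched expansions, by Boisseau \cite{B2}. For a general equation of state, the far field of a moving straight vortex is given in \cite{CLP}. The effective string theory of Horn, Nicolis and Penco \cite{HNP} describes linear and helical waves, with the core represented by free couplings. In Newtonian fluids, the cut-off Biot-Savart law goes back to Crow \cite{C} and to Moore and Saffman \cite{MS}, and Moore \cite{M} treated a compressible ring. All these treatments are formal or effective. Existence theorems for thin helical vortices \cite{DDMW,QW,AM} and for thin two-phase rings \cite{MeS} concern incompressible fluids.

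What we add is a proof of the law of motion, with its constant, for any equations of state and a core rotating at relativistic speed. We also give what are, to our knowledge, the first exact thin helical vortices of a relativistic or compressible perfect fluid. The force balance that fixes their velocity is an idea of \cite{MS}, and the reduction to an equation on the frontier is in the spirit of \cite{MeS}.

Sections 2 and 3 describe the two constituents and the straight vortex. Section 4 treats the long waves (Theorem 1). In section 5 we construct helical solutions held by an auxiliary force, and in section 6 we find the velocity at which this force vanishes (Theorem 2). Section 7 concludes.

\section{The two constituents ($c=1$)}

Outside the core is a cold superfluid, with closed momentum covector $\mu_\nu$ and pressure $P(\mu)$. Inside is the normal constituent, with thermal momentum $\Theta_\nu$ and pressure $\Psi(\Theta)$. In \cite{B1} the sound velocity of the superfluid is constant and $\Psi\propto\Theta^4$. Here $P$ and $\Psi$ are any smooth increasing functions with sound velocities in $(0,1]$.

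In either region, write $w_\nu$ for the momentum and $p$ for the pressure, and put
\be
h=-\tfrac12 w^\nu w_\nu,\qquad \rho=\frac{dp}{dh}>0,\qquad
\beta=\frac{d\ln\rho}{dh}=\frac{1}{2h}\Big(\frac1{c_s^2}-1\Big).
\ee
Outside, $\rho$ is the quantity $\Phi^2$ of \cite{CL,B1}. The current (of particles or of entropy) is $\rho w^\nu$, and $T^{\nu\sigma}=\rho w^\nu w^\sigma+pg^{\nu\sigma}$. The equations of motion are
\be\label{eom}
w^\nu\nabla_\nu w_\sigma+\nabla_\sigma h=0,\qquad \nabla_\nu(\rho w^\nu)=0 .
\ee

At the frontier we require that both currents are tangent and that $p$ is continuous. This replaces two conditions of \cite{B1}. The first, $\mu_\nu s^\nu=0$ for the entropy current $s^\nu$, cannot hold for two timelike vectors. The second, $P=-\Psi$, does not conserve momentum at a frontier without surface stress.

\section{Straight Rankine vortex}

Let $\E,u,v$ be the orthonormal components of $w^\nu$ along $t,z,\theta$. In the rest frame of the distant superfluid, the vortex of radius $a$ is
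\be\label{straight}
(\E,u,v)=\Big(E,0,\frac Mr\Big)\quad (r>a),\qquad
(\E,u,v)=\frac{\overline\Theta\,(1,V,\Omega r)}{1-V^2-\Omega^2r^2}\quad (r<a).
\ee
We assume $E>M/a>0$, $\Omega\neq0$, $V^2+\Omega^2a^2<1$, and equal pressures at $r=a$. In both regions $h'=v^2/r$.

We define the effective radius $a_*$ by
\be\label{astar}
\ln\frac a{a_*}=\int_a^\infty\Big(\frac{\rho}{\rho_\infty}-1\Big)\frac{dr}r
+\frac1{\rho_\infty M^2}\int_0^a\rho\,(v^2-2u^2)\,r\,dr .
\ee
It measures the tension of the vortex. Indeed $p'=\rho v^2/r$ and the continuity of $p$ give
$$\int_0^R\rho v^2r\,dr=R^2\big(p(R)-p_\infty\big)-2\int_0^R(p-p_\infty)\,r\,dr ,$$
and the first term on the right is $-\frac12\rho_\infty M^2+O(R^{-2})$. Hence
\be\label{tension}
{\cal T}(R)\equiv-\int_{r<R}(T^{zz}-p_\infty)\,d^2x
=\pi\rho_\infty M^2\Big(\ln\frac R{a_*}+\frac12\Big)+O(R^{-2}).
\ee

For the equations of state of \cite{B1}, with $V=0$ and $v_0=M/Ea$, the integrals become
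\be
\ln\frac a{a_*}=\frac12\int_0^{v_0^2}\frac{(1-x)^{(c_s^{-2}-1)/2}-1}{x}\,dx
+\frac{p(a)\,\Omega^2a^4}{\rho_\infty M^2}.
\ee
For a Newtonian Rankine vortex of small Mach number Ma, (\ref{astar}) gives $\frac14-\frac5{12}{\rm Ma}^2$, in agreement with Kelvin \cite{K} and Moore \cite{M}.

From now on $a$ is the unit of length. Constants $C$ and symbols $O(\cdot)$ may depend on the straight vortex.

\section{Long bending waves of the core}

Consider perturbations proportional to $e^{i(m\theta+kz-\omega t)}$. With $A=t,z$ and $k_A=(-\omega,k)$, put
$$\varpi=v/r,\qquad S=w^Ak_A=ku-\omega\E,\qquad \sigma=m\varpi+S,\qquad N=k^2-\omega^2 .$$
Where $\sigma\ne0$, define the radial displacement $\xi$ by $\delta w_r=i\sigma\xi$. The tangential components of (\ref{eom}) give
$$\delta w_\theta=-(v'+\varpi)\xi-\frac{m\,\delta h}{r\sigma},\qquad
\delta w_A=-w_A'\xi-\frac{k_A\,\delta h}{\sigma},$$
so that $\delta h=-w^\nu\delta w_\nu$ holds identically. The continuity and radial equations become
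\begin{align}
\frac{(r\rho\xi)'}{r\rho}-\frac{2m\varpi}{r\sigma}\,\xi&=\Big(\frac{m^2/r^2+N}{\sigma^2}-\beta\Big)\delta h,\label{lin1}\\
\delta h'+\frac{2m\varpi}{r\sigma}\,\delta h&=\big(\sigma^2-4\varpi^2-r(\varpi^2)'\big)\xi .\label{lin2}
\end{align}
The pressure at the displaced point changes by $y/r$, where
\be\label{y}
y=r\rho\,(\delta h+r\varpi^2\xi).
\ee
The conditions at the frontier say that $\xi$ and $y$ are continuous.

The central line is displaced by the modes $m=\pm1$, which are conjugate to each other. We take $m=1$, $k$ real and nonzero, and $|k|,|\omega|$ small.

\medskip\noindent{\it The core.} Here $\sigma=\E(\Omega+kV-\omega)$ does not vanish. Equations (\ref{lin1})--(\ref{y}) give
\be\label{sys}
\xi'=-c_1\xi+c_2y,\qquad y'=c_1y+c_3\xi,
\ee
$$c_1=\frac{S^2+Nv^2}{r\sigma^2},\quad
c_2=\frac1{r\rho}\Big(\frac{1+Nr^2}{r^2\sigma^2}-\beta\Big),\quad
c_3=\frac{r\rho}{\sigma^2}\big[S^2(\sigma^2+2\varpi\sigma-\varpi^2)-Nv^2\varpi^2\big].$$
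For $(\xi,y/r^2)$ the origin is a regular singular point, whose matrix has trace $-2$ and determinant $0$. The bounded solution with $\xi(0)=1$ is therefore unique and analytic in $(\omega,k)$. At $\omega=k=0$ it is the translation $\xi=1$, $y=0$.

The coefficients $c_1,c_3$ are of second order in $(\omega,k)$, and $c_3=r\rho(2S^2-Nv^2)$ to that order. Hence
\be\label{inner}
\frac y\xi\Big|_{1^-}=-k^2\int_0^1\rho\,(v^2-2u^2)\,r\,dr+O(|\omega|^2+|\omega k|+|k|^3).
\ee

\medskip\noindent{\it The exterior.} Here $S=-E\omega$, $\varpi=M/r^2$, and $\delta\mu$ is the gradient of $if(r)e^{i(\theta+kz-\omega t)}$. Thus $\delta h=\sigma f$, $\xi=f'/\sigma$, and
\be\label{ext}
(r\rho f')'=r\rho\,(r^{-2}+N-\beta\sigma^2)f .
\ee
This equation stays regular where $\sigma$ vanishes. In this section $c_s$ denotes the sound velocity at infinity. Put
\be
q^2=N-\beta_\infty S^2=k^2-\omega^2/c_s^2,\qquad {\rm Re}\,q\ge0 .
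\ee
If ${\rm Im}\,\omega>0$ then ${\rm Re}\,q>0$, and we take the decaying solution. For real $\omega$ we take its limit, which is decaying or outgoing.

Let $F=qK_1(qr)$ and $\chi=qrK_0(qr)/K_1(qr)$, so that $F'/F=-(1+\chi)/r$. In the half-plane ${\rm Re}\,x\ge0$ the function $K_1$ has no zero. Its expansions at $0$ and $\infty$ \cite{DLMF} show that $|xK_1(x)|$ is comparable to $(1+|x|)^{1/2}e^{-{\rm Re}\,x}$ and that, with $x=qr$,
\be\label{bessel}
|\chi|+|r^2F^2-1|\le C|x|^{7/4},\qquad
\Big|\chi-x^2\Big(\ln\frac2x-\gamma\Big)\Big|\le C|x|^3 ,
\ee
where $\gamma$ is Euler's constant.

Write $f'/f=F'/F+Z$. Since $\rho'=\rho\beta r\varpi^2$, equation (\ref{ext}) becomes
$$(r\rho F^2Z)'=r\rho F^2(W-Z^2),\qquad
W=\beta\varpi^2\chi-2\beta\varpi S+(\beta_\infty-\beta)S^2 .$$
We solve it in the form
\be\label{ric}
Z(r)=-\int_r^\infty\frac{(r\rho F^2)(r')}{(r\rho F^2)(r)}\,(W-Z^2)(r')\,dr' .
\ee
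The kernel is bounded by $Cr(1+|q|r')/[r'(1+|q|r)]\le C$. Also $|W|\le C\nu r^{-2}$, with $\nu=|\omega|+|q|^{7/4}$. So (\ref{ric}) is a contraction in the norm $\sup r|Z|$, and its solution satisfies $|Z|\le C\nu/r$.

For ${\rm Re}\,q>0$ the corresponding $f$ decays exponentially. The iterates converge uniformly in the parameters, so $Z(1)$ is analytic in $\omega$ where ${\rm Re}\,q>0$ and continuous up to the real axis. This is therefore the required solution.

At $r=1$ we may drop $Z^2$ and the last term of $W$ in (\ref{ric}), replace $r^2F^2$ by $1$, and replace $\chi$ by its leading term. By (\ref{bessel}) the total error is $O(\nu^2+|q|^3)=O(|\omega|^2+|q|^3)$. Let $\rho_1=\rho(1^+)$. Using $\rho\beta\varpi/r=\rho'/M$, we find up to this error
$$\rho_1Z(1)=-q^2\int_1^\infty\rho'\Big(\ln\frac2{qr}-\gamma\Big)dr-\frac{2E\omega}M(\rho_\infty-\rho_1).$$
By (\ref{y}), again up to this error,
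$$\frac y\xi\Big|_{1^+}=\rho_1\Big[M^2-\frac{(M-E\omega)^2}{1+\chi(1)-Z(1)}\Big]
=\rho_1\big[2ME\omega+M^2(\chi(1)-Z(1))\big].$$
An integration by parts now gives
\be\label{outer}
\frac y\xi\Big|_{1^+}=2\rho_\infty ME\omega+M^2q^2\Big[\rho_\infty\Big(\ln\frac2q-\gamma\Big)+\int_1^\infty(\rho-\rho_\infty)\frac{dr}r\Big]+O(|\omega|^2+|q|^3).
\ee

\medskip\noindent{\it The dispersion relation.} On both sides $\xi(1)\neq0$. So the modes are exactly the zeros of the difference of (\ref{outer}) and (\ref{inner}). Divided by $\rho_\infty M^2$, this difference is
\be\label{D}
D(\omega,k)=\frac{2E}M\,\omega+q^2\Big(\ln\frac2{qa_*}-\gamma\Big)+O(|\omega|^2+|\omega k|+|k|^3).
\ee
The second term is at most $Ck^2\ln(1/|k|)+C|\omega|^2\ln(1/|\omega|)$. Hence any small zero satisfies $|\omega|\le Ck^2\ln(1/|k|)$, and lies in the disc $|\omega|<c_s|k|/2$.

On this whole disc ${\rm Re}\,q>0$, the function $D$ is analytic, and (\ref{D}) holds. The first term of (\ref{D}) dominates on the boundary circle, so Rouch\'e's theorem gives exactly one zero. It is real because $D(\bar\omega,k)=\overline{D(\omega,k)}$. Solving (\ref{D}) for it, we have proved the following.

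\begin{theorem}
For every straight vortex (\ref{straight}), subsonic or not, there is $k_0>0$ with this property. For $0<|k|<k_0$ there is exactly one mode $m=1$ with $|\omega|<k_0$ and ${\rm Im}\,\omega\ge0$. Its frequency is real, and
\be\label{kelvin}
\omega=-\frac{M}{2E}\,k^2\Big(\ln\frac2{|k|a_*}-\gamma\Big)+O\Big(|k|^3\ln\frac1{|k|}\Big),
\ee
where $a_*$ is given by (\ref{astar}).
\end{theorem}

Let us compare with \cite{B1}. Let $(X^1,X^2)$ be the displacement of the line, $\overline X=X^1-iX^2$, and $\Lambda$ the multiplier $\ln(2/qa_*)-\gamma$. Up to its remainder, $D=0$ reads
\be\label{line}
2i\mu^A\partial_A\overline X=M\Lambda\,(g^{AB}-\beta_\infty\mu^A\mu^B)\,\partial_A\partial_B\overline X .
\ee
The equation of \cite{B1} is $(g^{AB}+\beta\mu^A\mu^B)\partial_A\partial_B\overline X=0$, with $\beta$ taken at the frontier. It lacks the Magnus term on the left of (\ref{line}). Its sign of $\beta$ is opposite to that of the acoustic metric, which is why it is superluminal or elliptic. The cause is that \cite{B1} keeps the undeformed momentum at the frontier, whereas the correction to the phase is of the same order as the terms retained.

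In stiff matter the right side of (\ref{line}) does contain the Nambu-Goto operator. But $E>M/a$ prevents the left side from being neglected, and by Theorem 1 there are no long waves with $\omega=\pm k$.

\section{Stationary helical solutions}

We now suppose that the straight vortex is {\it subsonic}, meaning that $\beta v^2<1$ on both sides, up to the frontier. Outside, this says that $M/Er$ is less than the local sound velocity. For a phonon core it says $3\Omega^2a^2<1-V^2$. Neither velocity needs to be small.

We work in the rest frame of the helix. For a stationary momentum $w^\nu=(\E,\w)$, equations (\ref{eom}) take the Newtonian form \cite{Ch}
\be\label{steady}
\w\cdot\nabla\w+\nabla h=0,\qquad \Div(\rho\w)=0,\qquad h+\tfrac12|\w|^2=\tfrac12\E^2 .
\ee
The time component $\w\cdot\nabla\E=0$ follows from these.

\medskip\noindent{\it Geometry.} Fix $\alpha\in(0,\pi/2)$; constants may now depend on $\alpha$. Take the helix
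\be\label{helix}
X(\ell)=\Big(\frac{\sin\alpha}\e\cos\e\ell,\ \frac{\sin\alpha}\e\sin\e\ell,\ \ell\cos\alpha\Big),
\qquad \e\ll1,
\ee
and put $\eb=\e\ln(1/\e)$. Its curvature is $\kappa=\e\sin\alpha$ and its torsion is $\tau=\e\cos\alpha$. In its Frenet frame $({\bf t},{\bf n},{\bf b})$ we have ${\bf e}_z={\bf t}\cos\alpha+{\bf b}\sin\alpha$.

Let $r$ be the distance to the helix. For $r<c_0/\e$, with $c_0$ small, we use the coordinates $X(\ell)+r\cos\theta\,{\bf n}+r\sin\theta\,{\bf b}$. The volume element is $Jr\,dr\,d\theta\,d\ell$, with $J=1-\kappa r\cos\theta$. The screw motion is generated by the Killing vector $\zeta=\partial_\ell=J{\bf t}+\tau r{\bf e}_\theta$.

All fields will be invariant under $\zeta$. We also require that the half-turn about the principal normal at $X(0)$ reverses $\w$. Pressures and stream functions are then even in $\theta$, and potentials are odd.

The frontier is $r=1+\eta(\theta)$, with $\eta$ even and small in the Sobolev space $H^{7/2}(S^1)$. We bring it to $r=1$ by the map $r\mapsto r+\tilde\eta$, where $\tilde\eta\in H^4$ is a fixed linear extension of $\eta$, even and supported in $\frac12<r<2$. The Euclidean metric pulls back to a metric $g$ of class $H^3$.

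\medskip\noindent{\it The Biot-Savart field.} The field
$${\bf B}(x)=\frac12\int\frac{X'\times(x-X)}{|x-X|^3}\,d\ell$$
is free of curl and divergence off the helix, and has circulation $2\pi$. It satisfies
\be\label{far}
|\nabla^j{\bf B}|\le Cr^{-1-j},\qquad |\nabla^jB_z|\le C\e^{-1}r^{-2-j}.
\ee
The second bound follows by integrating by parts the horizontal part of $X'$.

Let ${\bf Q}(d)$ be the same integral at $x=X(0)$, restricted to $|\ell|>d$. By symmetry ${\bf Q}\cdot{\bf n}=0$. Substituting (\ref{helix}) gives ${\bf Q}(d)\cdot{\bf b}=\kappa I_\alpha(\e d)$, where
\be\label{I}
I_\alpha(x)=\int_x^\infty
\frac{\cos^2\!\alpha\,(\phi\sin\phi-1+\cos\phi)+\sin^2\!\alpha\,(1-\cos\phi)}
{\big[\phi^2\cos^2\!\alpha+2\sin^2\!\alpha\,(1-\cos\phi)\big]^{3/2}}\,d\phi .
\ee
For small $x$, $I_\alpha(x)=\frac12\ln(1/x)+{\rm const}+O(x)$.

To expand ${\bf B}$ near the helix, scale to $\e=1$ and take $x$ in the normal plane at $X(0)$. For small $\ell$ the integrand is
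$$\frac{r{\bf e}_\theta+\frac12\kappa\ell^2{\bf b}+\kappa\ell\,r\sin\theta\,{\bf t}}{(r^2+J\ell^2)^{3/2}}$$
plus a remainder whose $j$-th derivatives in $x$ are $O((r+|\ell|)^{-j})$. The integral of this remainder differs from its value at $r=0$ by $O(r\ln(1/r))$. We integrate the explicit part and restore $\e$:
\be\label{near}
{\bf B}=\Big(\frac1r+\frac\kappa2\cos\theta\Big){\bf e}_\theta+{\bf Q}\Big(\frac{er}2\Big)+O\Big(\e^2r\ln\frac1{\e r}\Big).
\ee
The same splitting shows that ${\bf B}-{\bf e}_\theta/r$ and its derivatives are $O(\eb)$ for $1\le r\le c_0/\e$.

\medskip\noindent{\it A positivity property.} For planar stationary perturbations of the straight vortex ($k=\omega=0$, $m\ge1$), equations (\ref{lin1})--(\ref{y}) reduce on both sides to
$$y=\frac{r\rho v^2}{1-\beta v^2}\,\xi',\qquad y'=(m^2-1)\frac{\rho v^2}r\,\xi .$$
Therefore
\be\label{pos}
(y\xi)'=\frac{r\rho v^2}{1-\beta v^2}\,\xi'^2+(m^2-1)\frac{\rho v^2}r\,\xi^2\ \ge\ 0 .
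\ee
The product $y\xi$ vanishes at $r=0$ for regular solutions, and at infinity for decaying potentials.

\medskip\noindent{\it The core.} Let $\psi_0(r)=\int_0^r\rho v\,dr$. Since $\Omega\ne0$, this is a smooth function of $r^2$ with nonzero derivative. We can therefore write $u=\Gamma(\psi_0)$ and $\frac12\E^2=H(\psi_0)$, with $\Gamma$ and $H$ smooth on a neighbourhood of the range of $\psi_0$. For an invariant function $\psi$, set
\be\label{ansatz}
\w=\frac1{|\zeta|^2}\Big(\frac{\zeta\times\nabla\psi}\rho+\Gamma(\psi)\,\zeta\Big),\qquad h+\tfrac12|\w|^2=H(\psi).
\ee
Near the straight vortex the second equation determines $h$, because its derivative in $h$ is $1-\beta v^2>0$.

Invariance under $\zeta$ gives
$$\Div(\rho\w)=0,\qquad \rho\w\times\zeta=\nabla\psi,\qquad \zeta\times{\rm curl}\,\w=\nabla\Gamma .$$
So ${\rm curl}\,\w+\rho\Gamma'\w$ is parallel to $\zeta$. If it equals $\rho H'\zeta$, then $\w\times{\rm curl}\,\w=\nabla H$, which is (\ref{steady}). It thus suffices to solve the scalar equation
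\be\label{GS}
\zeta\cdot{\rm curl}\,\w+\rho\,\Gamma\Gamma'=\rho H'|\zeta|^2 .
\ee
We require $\psi$ to be constant on the frontier, with the constant left free, and to vanish at $r=0$.

On the unit disc, (\ref{GS}) is a smooth map of $(\psi,\eta,\kappa,\tau)\in H^4\times H^{7/2}\times{\mathbb R}^2$ into $H^2$, and it vanishes at $(\psi_0,0,0,0)$. Its linearisation in $\psi$ is elliptic, by the subsonic condition. It has index zero, since the free constant and the condition at $r=0$ compensate.

Its kernel is trivial. A regular radial solution that vanishes at $r=0$ is zero. A solution $-\psi_0'\xi\cos m\theta$ with $m\ge1$ and $\xi(1)=0$ is zero by (\ref{pos}). The implicit function theorem therefore solves the core. It gives the inner pressure on the frontier, $p_-\in H^{5/2}$, as a smooth function of $(\eta,\kappa,\tau)$.

\medskip\noindent{\it The exterior.} Let $\|\cdot\|$ be the $H^3$ norm on the slab $\{r>1,\ 0<z<1\}$. For invariant fields it dominates the $H^3$ norm on every unit ball. So it controls products and the $C^1$ norm, uniformly in $\e$. In the plane $z=0$, $r$ is comparable to the distance to $X(0)$, so powers of $r$ are integrated as in two dimensions.

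On $r>1$ we take the closed covector with $\E=E'$ and spatial components
\be
\w=\w_0+\nabla f,\qquad \w_0=M{\bf B}+L{\bf e}_z .
\ee
Here $E'$ is a constant near $E$, $L=O(\eb)$, and $f$ is invariant and odd with $\|\nabla f\|<\infty$. It remains to solve
\be\label{flux}
\Div{\bf j}=0,\qquad {\bf j}\cdot{\bf e}_r\big|_{r=1}=0,\qquad j^i=\sqrt g\,\rho\,g^{ij}w_j ,
\ee
with $\rho$ evaluated at $h=\frac12(E'^2-g^{ij}w_iw_j)$.

Let $\rho_*$ be the value of $\rho$ at $h=\frac12(E'^2-L^2)$, and let $\tilde\rho(r)$ be the straight profile with energy $E'$. Let $\chi_0(r)$ be a cut-off, equal to $1$ for $r<c_0/2\e$ and to $0$ for $r>c_0/\e$. The field
$${\bf j}_0=\rho_*\w_0+\chi_0\,(\tilde\rho-\tilde\rho_\infty)\frac{M}{rJ}\,{\bf e}_\theta$$
has no divergence, and its normal component on $r=1$ is $O(\eb)$. At $f=\eta=0$, (\ref{far}) and (\ref{near}) give
$${\bf j}-{\bf j}_0=\begin{cases}O(\eb r^{-2}+\eb^2r^{-1}+\eb^3),&r<c_0/\e,\\
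O(r^{-3}+\eb^2\e^{-1}r^{-2}),&r>c_0/\e .\end{cases}$$
The same bounds hold for the derivatives in $x$ and $E'$. Hence ${\bf j}-{\bf j}_0$ and its $E'$-derivative have norm $O(\eb)$.

The linearisation of ${\bf j}$ in $\nabla f$ is the matrix ${\cal A}=\rho\,(1-\beta\,\w_0\otimes\w_0)$. It is uniformly positive, with bounded derivatives. For data of the right symmetry, consider the problem
$$\Div({\cal A}\nabla f+{\bf k})=0,\qquad ({\cal A}\nabla f+{\bf k})\cdot{\bf e}_r\big|_{r=1}=b .$$
The Lax-Milgram lemma solves it on the slab. Indeed the fluxes through the two faces cancel, and Poincar\'e's inequality for odd functions on $1<r<2$ controls the boundary term. Local elliptic estimates, summed over unit balls, then give
\be\label{ell}
\|\nabla f\|\le C\big(\|{\bf k}\|+|b|_{H^{5/2}}\big),
\ee
with $C$ independent of $\e$.

The field ${\bf j}-{\bf j}_0$ is a smooth function of $(\nabla f,\eta,E')$ in these norms, with derivatives bounded uniformly in $\e$. By (\ref{ell}), the contraction principle solves (\ref{flux}), with
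\be\label{fest}
\|\nabla f\|\le C\big(\eb+|\eta|_{H^{7/2}}\big).
\ee
The outer pressure on the frontier, $p_+\in H^{5/2}$, is continuous in $L$. Its first two derivatives in $(\eta,E')$ are uniformly bounded. At $\eta=0$, both $p_+$ and $\partial_{E'}p_+$ are within $O(\eb)$ of their straight values.

We also need $\partial_\eta p_+$ at $\eta=0$, $E'=E$. For the straight vortex, the potential produced by a variation of $\eta$ is odd and solves a homogeneous equation for $r>2$. It is $O(1/r)$, by comparison with the exact solution $r^{-1}\sin\theta$.

Cut this potential off at $r\sim\e^{-1/2}$ and insert it in the helical problem. The cut-off creates an odd source $O(r^{-3})$ on an annulus. This source is the divergence of an azimuthal flux $O(r^{-2})$, whose norm is $O(\e^{1/2})$. On the support, the coefficients of the two problems differ by $O(\e^{1/2})$. By (\ref{ell}), $\partial_\eta p_+$ is within $O(\e^{1/2})$ of the straight operator, in operator norm.

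\medskip\noindent{\it The frontier.} We first solve the modified condition
\be\label{mod}
p_--p_+=\lambda\cos\theta
\ee
for the unknowns $\eta=\sum_{m\ge2}\eta_m\cos m\theta$, $E'$ and $\lambda$. For the straight vortex, the linearisation of $p_--p_+-\lambda\cos\theta$ is
\be\label{iso}
\sum_{m\ge2}\Lambda_m\eta_m\cos m\theta-\rho_1E\,(E'-E)-\lambda\cos\theta .
\ee
Here $\Lambda_m=y(1^-)-y(1^+)$, for the solutions with $\xi(1)=1$ on both sides.

By (\ref{pos}),
$$\Lambda_m\ge C^{-1}\int_{1/2}^1(\xi'^2+m^2\xi^2)\,dr\ge m/C' .$$
So (\ref{iso}) is an isomorphism onto the even functions of $H^{5/2}$. In the helical problem the error at $(\eta,E',\lambda)=(0,E,0)$ is $O(\eb)$, the derivative is within $O(\e^{1/2})$ of (\ref{iso}), and the second derivatives are bounded. The contraction principle gives a solution of (\ref{mod}), continuous in $L$, with
\be\label{small}
|\eta|_{H^{7/2}}+|E'-E|+|\lambda|+\|\nabla f\|=O(\eb).
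\ee
It is a true vortex if $\lambda=0$.

\section{Velocity of the central line}

We compute $\lambda$ from the balance of momentum. Let ${\bf T}=\rho\,\w\otimes\w+(p-p_\infty){\bf 1}$ in physical space, where $p_\infty$ is the actual pressure at infinity. This tensor has no divergence on either side of the frontier, and $\nabla{\bf n}=J^{-1}{\bf t}\otimes(\tau{\bf b}-\kappa{\bf t})$.

Integrate $\Div({\bf Tn})$ over a unit length of the tube $r<R$. The fluxes through the two ends cancel, and the jump (\ref{mod}) contributes $\pi\lambda+O(\eb^2)$. Hence
\be\label{bal}
\oint_{r=R}{\bf n}\cdot{\bf T}{\bf e}_r\,JR\,d\theta+\pi\lambda
=\int_{r<R}\big(\tau\,{\bf t}\cdot{\bf Tb}-\kappa\,{\bf t}\cdot{\bf Tt}\big)\,d^2x+O(\eb^2).
\ee
By (\ref{small}) we can choose $R$ between $\e^{-1/2}$ and $2\e^{-1/2}$ so that $\oint_{r=R}|\nabla f|^2d\theta\le C\eb^2/R^2$.

On the right of (\ref{bal}) we replace ${\bf T}$ by its straight value. In and near the core the difference has integral $O(\eb)$. Elsewhere it is $O\big((\eb+|\nabla f|)/r+\eb^2+|\nabla f|^2\big)$, with integral $O(\eb R)$. For the straight vortex, ${\bf t}\cdot{\bf Tb}=\rho uv\cos\theta$ integrates to zero. So the right side equals
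\be\label{rhs}
\kappa\,{\cal T}(R)+O(\e\eb R).
\ee

On the circle $r=R$ we have
$${\bf T}=\rho_\infty\big(\w\otimes\w-\tfrac12|\w|^2{\bf 1}\big)+O(R^{-4}+\eb R^{-2}+\eb^2).$$
By (\ref{near}),
$$\w=\Big(\frac MR+\frac{M\kappa}2\cos\theta\Big){\bf e}_\theta+w_b{\bf b}+O(\eb)\,{\bf t}+O(\e\eb R)+\nabla f ,$$
$$w_b=L\sin\alpha+M\kappa\,I_\alpha(\e eR/2).$$
To first order, the transport term $({\bf n}\cdot\w)({\bf e}_r\cdot\w)$ contributes $-\pi\rho_\infty Mw_b$ to the flux. The pressure term contributes $-\pi\rho_\infty M(w_b+\frac12M\kappa)$, and the factor $J$ contributes $\frac12\pi\rho_\infty M^2\kappa$. The flux is therefore
\be\label{lhs}
-2\pi\rho_\infty Mw_b+O(R^{-3}+\eb/R+\eb^2R).
\ee

All the errors are $O(\e^{3/2}\ln^2\e)$. We insert (\ref{rhs}), (\ref{lhs}) and (\ref{tension}) in (\ref{bal}). The logarithms of $R$ cancel, and
\be\label{lambda}
\lambda=2\rho_\infty M\sin\alpha\,\big[L+M\e\,I_\alpha(\e\ell_c)\big]+O(\e^{3/2}\ln^2\e),
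\qquad \ell_c=\tfrac12\sqrt e\,a_* .
\ee
Let $L$ run over the interval $|L+M\e I_\alpha(\e\ell_c)|\le\e$, on which $L=O(\eb)$. For small $\e$, the continuous function $\lambda(L)$ has opposite signs at the two ends, so it has a zero. At this zero the pressure is continuous, and all the equations of section 2 hold.

Far from the axis ${\bf B}$ and $\nabla f$ tend to zero, so the superfluid has velocity $L/E'$ along $z$. Relative to it, the helix has velocity $U=-L/E'$. This proves our second result.

\begin{theorem}
Take any subsonic straight vortex (\ref{straight}) and any $\alpha\in(0,\pi/2)$. For all small enough $\e$ there is an exact stationary solution of (\ref{eom}) and of the conditions at the frontier, of class $C^1$ on each side, with the following properties. The superfluid is irrotational, with circulation $2\pi M$. The frontier lies within $O(\e\ln(1/\e))$ of the tube of radius $a$ around the helix (\ref{helix}). The flow in the core and the chemical potential at infinity differ from those of the straight vortex by $O(\e\ln(1/\e))$. Relative to the distant superfluid, the vortex travels along its axis with velocity
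\be\label{U}
U=\frac ME\,\e\,I_\alpha\big(\tfrac12\sqrt e\,\e a_*\big)+O(\e^{3/2}\ln^2\e),
\ee
where $I_\alpha$ is given by (\ref{I}) and $a_*$ by (\ref{astar}).
\end{theorem}

The two theorems were obtained independently, and they check each other. At $\alpha=0$,
$$I_0(x)=\tfrac12\Big(\ln\frac1x-\gamma+\frac12\Big)+O(x^2).$$
With $\e=|k|$, the rate of rotation $-|k|U$ of the helix given by (\ref{U}) is then the frequency (\ref{kelvin}).

\section{Conclusion}

The central line of the relativistic Rankine vortex carries one slow bending wave, which is stable and retrograde for every sound velocity. The superluminal and elliptic behaviour found in \cite{B1}, and the Nambu-Goto waves of stiff matter, do not occur in the full equations at long wavelengths.

For a subsonic vortex there are also exact helical motions of finite slope. They obey the cut-off Biot-Savart law with circulation $2\pi M/E$ and cut-off $\frac12\sqrt e\,a_*$. To the order obtained, relativity, compressibility and the structure of the core act only through $E$ and the length (\ref{astar}).

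We have not studied the fast modes, whose frequency is comparable to $\Omega$, nor short waves, and instabilities may occur there. The stability of the helices and the nonlinear motion of a line of arbitrary shape also remain open.

\end{document}
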